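# Log symplectic structures on projective space without toric degeneration

Claude

*Autonomous unpublished manuscript*

In this note we exhibit a new irreducible component of the variety of Poisson structures on $\mathbb P^n$, for every even $n\ge 4$. A Poisson structure is *log symplectic* if it is generically non-degenerate and its degeneracy divisor is reduced. The simplest ones are invariant under a maximal torus, and by Lima and Pereira [**LP**] these are the only ones on $\mathbb P^n$ whose divisor has simple normal crossings. Matviichuk, Pym and Schedler [**MPS**] determined their deformations. On $\mathbb P^4$ they obtained 40 irreducible components, containing all the log symplectic examples known to them. They asked [**MPS**, §1.2] whether every log symplectic structure on $\mathbb P^4$ lies on one of these components, that is, admits a toric degeneration. We show by an explicit example that the answer is no (Theorem 1), and that it remains no in all higher even dimensions (Theorem 2).

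Brylinski and Zuckerman [**BZ**] observed that the outer vector field, also known as Weinstein's modular vector field [**W**], has a multivalued hamiltonian which records the degeneracy divisor. Near a toric structure the global vector fields obtained in this way are semisimple. We construct a family for which they are nilpotent. To show that it is not in the boundary of a known component, we study the closed 1-form on the divisor which is dual to the outer vector field.

The notion of a smoothable edge, and its use to label components, are taken from [**MPS**]. We reprove what we need of this, except for the identification of two components with those of Feigin and Odesskii. The quartic hypersurfaces in our example occur in the classification of affinely homogeneous hypersurfaces by Eastwood and Ezhov [**EE**], and our choice of weights imitates the exceptional foliation of $\mathbb P^3$ in [**CL**].

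## 1. Outer vector fields and residues on projective space

Let $V=H^0(\mathbb P^n,\wedge^2\Theta)$, let $\mathcal P\subset V$ be the variety of Poisson structures, and let $G=PGL_{n+1}$, with Lie algebra $\mathfrak g$. We call an irreducible component of $\mathcal P$ *toric* if it contains a log symplectic structure invariant under a maximal torus. We write $X_f=\{f,\cdot\}$.

Let $\pi$ be log symplectic, with inverse $\omega$. Its Pfaffian is a product $F_1\cdots F_r$ of distinct irreducible forms, of degrees $d_k$, and defines the divisor $D$.

A multivalued volume form on $\mathbb P^n\setminus D$ gives an outer vector field. Up to sign, this is the hamiltonian vector field of the logarithm of its ratio with the Liouville form [**BZ**, Proposition 5]. Take this ratio to be $\prod F_k^{c_k}$, with $\sum c_kd_k=0$. The resulting vector field is holomorphic on $\mathbb P^n$, because the components of $D$ are Poisson subvarieties.

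Conversely, if $Y$ is a global Poisson vector field, then $i(Y)\omega$ is a closed rational 1-form with simple poles along $D$. Its residues are constants $c_k$, so it equals $\sum c_k\,d\log F_k$. This gives

**Proposition 1.** *The stabilizer of $\pi$ in $\mathfrak g$ consists of the hamiltonian vector fields of the functions $\sum c_k\log F_k$, where $\sum c_kd_k=0$. It has dimension $r-1$.*

The residue of $\omega$ is a closed, nowhere vanishing 1-form $\theta$ on the smooth part of $D$ [**G**]. Its kernel is tangent to the symplectic leaves, and its value on the outer vector field of a local volume form is $\pm1$. On a general plane section $D\cap P$, it restricts to the Poincaré residue of $\omega|_P$.

For $n=4$, we say that $\pi$ *has property* (Q) if every leaf in the smooth part of $D$ lies on a quadric hypersurface.

**Lemma 1.** *A log symplectic limit of structures with property* (Q) *has property* (Q).

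Indeed, near a smooth point of the limit divisor, the equations of the divisors and suitable local primitives of the residues converge. So a small piece of any leaf is a limit of pieces of leaves. It lies on a limit of the corresponding quadrics, and by analytic continuation so does the whole leaf. ∎

## 2. A family with nilpotent outer vector field

Let $a\in\mathbb C$ and put $c=(1-a)(4-a)$. Define a bivector field $\pi_a$ on $\mathbb C^4$ by

$$\begin{aligned}
\{x,y\}&=1, & \{x,u\}&=-x^2-cy,\\
\{x,z\}&=ax, & \{y,u\}&=z+(2-a)xy,\\
\{y,z\}&=x^2-ay,\qquad & \{u,z\}&=4u+(4-a)xz+(2+a)c\,y^2 .
\end{aligned}$$

The coefficients have degree at most 2, so $\pi_a$ extends to $\mathbb P^4$. Put

$$f=u+xz+\tfrac14x^4+(1-a)x^2y+\tfrac c2y^2,\qquad \zeta=z-axy+\tfrac13x^3 .$$

Then $(x,y,f,\zeta)$ is a system of polynomial coordinates on $\mathbb C^4$. Substitution shows that $x$ and $y$ commute with $f$ and $\zeta$, and that $\{f,\zeta\}=4f$. Hence $\pi_a$ is Poisson, with

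$$\omega=dx\wedge dy+\tfrac14\,d\log f\wedge d\zeta .$$

Its divisor has degree 5, so it is the sum of the irreducible quartic $f=0$ and the hyperplane at infinity. Thus $\pi_a$ is log symplectic, and $\theta=\frac14d\zeta$ on the quartic. The outer vector field of $dx\,dy\,dz\,du$ is a non-zero multiple of
$$\xi=\partial_z-x\,\partial_u ,$$
which is a nilpotent element of $\mathfrak g$.

**Theorem 1.** *For all but finitely many $a$, and for every transcendental $a$, the log symplectic structure $\pi_a$ on $\mathbb P^4$ lies on no toric component.*

The proof is completed in §4. Here we collect the properties of $\pi_a$ that it uses.

**Proposition 2.** *Let $a\ne1,4,-2$.*

(1) *The structure $\pi_a$ does not have property* (Q).

(2) *A general plane section of its divisor has exactly one singular point. In suitable affine coordinates $(s,h)$ it has three branches there: the line $h=0$, and two branches $h=\tau_is^2+O(s^3)$ of the quartic. The numbers $0,\tau_1,\tau_2$ are distinct, and*
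$$\frac{(\tau_1+\tau_2)^2}{\tau_1\tau_2}=\frac{8(1-a)}{4-a}.$$

(3) *On each of the two branches of the quartic, $\theta$ has a pole of order exactly 4.*

For (1), consider the leaf $f=\zeta=0$. It is the graph
$$z=axy-\tfrac13x^3,\qquad u=\tfrac1{12}x^4-x^2y-\tfrac c2y^2 .$$
This is homogeneous for the weights $1,2,3,4$ of $x,y,z,u$. So we need only look for relations among monomials of degree $\le2$ of equal weight. The groups containing more than one monomial are
$$(y,x^2),\quad(z,xy),\quad(u,xz,y^2),\quad(xu,yz),\quad(yu,z^2).$$
Each of the four pairs is independent on the leaf, since both members are non-zero and exactly one contains a pure power of $x$. Modulo $y^2$, the determinant of $u,xz$ in the basis $x^4,x^2y$ is $(a-4)/12\neq0$. So the leaf lies on no quadric.

For (2), let $h$ be the homogenizing variable. The divisor is
$$h\left(h^3u+h^2xz+\tfrac14x^4+(1-a)hx^2y+\tfrac c2h^2y^2\right)=0,$$
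and it is singular only along the plane $h=x=0$. On a general plane we set $y=1$ and use the coordinates $s=x$ and $h$. If $s,h$ have weights $1,2$, the leading part of the equation is $h\left(\frac c2h^2+(1-a)hs^2+\frac14s^4\right)$. Thus $\tau_1,\tau_2$ are the roots of
$$\tfrac c2\tau^2+(1-a)\tau+\tfrac14 ,$$
whose discriminant is $-\frac12(1-a)(2+a)$. This proves (2).

In the same chart we have $\zeta=z/h-as/h^2+s^3/(3h^3)$. On the $i$-th branch this equals
$$\frac{1-3a\tau_i}{3\tau_i^3}\,s^{-3}+O(s^{-2}).$$
The leading coefficient is non-zero. This is clear for $a=0$; otherwise, the value of the quadratic polynomial at $\tau=1/(3a)$ is $(4-a)(2+a)/(36a^2)\neq0$. This proves (3). ∎

Let $\mathcal F\subset\mathcal P$ be the closure of the union of the orbits $G\pi_a$. It is irreducible, and by Proposition 1 each of these orbits has dimension 23. The ratio $\tau_1/\tau_2$, taken up to inversion, is a projective invariant of the divisor. So by Proposition 2 the orbits are distinct for distinct $a\ne1,4,-2$. Also, the projectivized nilpotent cone of $\mathfrak g$ is compact, so having a non-zero nilpotent element in the stabilizer is a closed condition. We conclude:

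**Proposition 3.** *The variety $\mathcal F$ has dimension 24. Each of its points is fixed by a non-zero nilpotent element of $\mathfrak g$.*

## 3. The toric components

We return to arbitrary even $n$. Let $T\subset G$ be the diagonal torus. Its Lie algebra $\mathfrak t$ is spanned by the vector fields $E_i=x_i\partial_i$, $0\le i\le n$. A $T$-invariant log symplectic structure $\sigma\in\wedge^2\mathfrak t$ has inverse
$$\omega_0=\sum_{i<j}B_{ij}\,d\log x_i\wedge d\log x_j,$$
where $B$ is a skew matrix with kernel spanned by $(1,\dots,1)$. By Proposition 1 its stabilizer in $\mathfrak g$ is $\mathfrak t$.

Let $B_i$ be the rows of $B$. Following [**MPS**], an edge $e=ij$ of the complete graph on $0,\dots,n$ is called *smoothable* if $B_{ij}\ne0$ and
$$B_j-B_i=B_{ij}\,\rho_e,\tag{1}$$
where the entries $\rho_e(k)$, for $k\ne i,j$, are non-negative integers. The entries at $i$ and $j$ are $-1$, so the others add up to 2. We put $\sigma_e=x^{\rho_e}E_i\wedge E_j$.

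Write $H^2(\pi)$ for the second cohomology of the complex of global polyvector fields with differential $[\pi,\cdot]$. Only weights $\rho$ with all entries $\ge-1$ occur in these spaces. If $J$ is the set of indices where $\rho$ equals $-1$, the weight space is
$$x^\rho\,\textstyle\bigwedge_{i\in J}E_i\ \wedge\ \bigwedge^\bullet\mathfrak t .$$
On it $[\sigma,\cdot]$ is, up to sign, exterior multiplication by $X_{\log x^\rho}\in\mathfrak t$. This differential is zero if $\rho$ is in the span of the rows $B_i$, $i\in J$, and is exact otherwise. For $|J|\le2$, the first case means that $\rho=0$ or that $\rho=\rho_e$ with $e$ smoothable. Therefore
$$H^2(\sigma)=\wedge^2\mathfrak t\ \oplus\bigoplus_{e\ \mathrm{smoothable}}\mathbb C\,\sigma_e .$$

Choose a $T$-stable complement $W$ to $\mathfrak g\cdot\sigma$ in $V$, and form the slice $K=\mathcal P\cap(\sigma+W)$. Since $\sigma\in W$, it is stable under $\mathbb C^*\times T$, where $\mathbb C^*$ acts by scalars. The map $G\times K\to\mathcal P$ is smooth at $(1,\sigma)$. Hence each component of $\mathcal P$ through $\sigma$ has the form
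$$\mathcal C=\overline{G\cdot K'},\qquad \dim\mathcal C=n^2+n+\dim K',$$
where $K'$ is a component of $K$ through $\sigma$.

For $\pi\in K$, let $\lambda(\pi)\in\wedge^2\mathfrak t$ and $\epsilon_e(\pi)\sigma_e$ be its components of weights $0$ and $\rho_e$. The tangent space to $K$ at $\sigma$ embeds in $H^2(\sigma)$, so $(\lambda,\epsilon)$ is an embedding of $K$ near $\sigma$. Let $\Gamma(\pi)$ be the graph on $0,\dots,n$ formed by the edges with $\epsilon_e(\pi)\ne0$. For any such graph $\Gamma$, let $\mathfrak t_\Gamma\subset\mathfrak t$ be the common kernel of its weights $\rho_e$.

**Lemma 2.** *Let $\pi\in K$ be near $\sigma$, with graph $\Gamma$. Its stabilizer in $\mathfrak g$ is $\mathfrak t_\Gamma$. The degrees of the irreducible factors of its Pfaffian are the numbers of vertices in the connected components of $\Gamma$.*

To see this, write $\mathfrak g=\mathfrak t\oplus\mathfrak m$. The map $\mathfrak m\to V/W$, $Y\mapsto Y\cdot\pi$, is bijective at $\sigma$, hence nearby, while $\mathfrak t\cdot\pi\subset W$. So the stabilizer lies in $\mathfrak t$. It equals $\mathfrak t_\Gamma$ because $(\lambda,\epsilon)$ is an equivariant local embedding.

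Now let $\pi$ tend to $\sigma$ along a sequence with fixed graph $\Gamma$. After passing to a subsequence, the irreducible factors tend to monomials, which define a partition of the variables. By Proposition 1, the forms $i(Y)\omega_0$ with $Y\in\mathfrak t_\Gamma$ are exactly the forms $\sum c_i\,d\log x_i$, $\sum c_i=0$, whose coefficients are constant on each part. By (1), they are also exactly those whose coefficients are constant on each connected component of $\Gamma$. So the two partitions agree. ∎

From now on $\Gamma$ denotes the graph of a general point of $K'$. The coordinate ring of $K'$ embeds in its completion at $\sigma$, which is generated by $\lambda$ and the $\epsilon_e$, $e\in\Gamma$. It follows that

$$\text{every weight occurring in a point of }K'\text{ lies in }\textstyle\sum_{e\in\Gamma}\mathbb N\rho_e.\tag{2}$$

If $ij$ and $jk$ are smoothable, then (1) and the skew-symmetry of $B$ give
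$$B_{ij}\,(1+\rho_{ij}(k))=B_{jk}\,(1+\rho_{jk}(i)).\tag{3}$$
So $B_{ji}/B_{jk}$ is a negative real number. Three smoothable edges therefore cannot meet at a vertex, and $\Gamma$ is a disjoint union of paths and cycles.

For the rest of this section $n=4$. There is then no cycle of length four. Indeed, for a cycle on $0,1,2,3$, summing (1) gives a linear relation among its four weights, whose coefficients have positive ratios by (3). Hence $\rho_e(4)=0$ for each of its edges, and $B_{04}=B_{14}=B_{24}=B_{34}$. These numbers have sum zero, so $B_4=0$, which is impossible.

**Lemma 3.** *Suppose that the edges of $\Gamma$ form a path of length $l=3$ or $4$. Then $K'$ is the closure of one orbit of $\mathbb C^*\times T$, we have $\lambda(K')\subset\mathbb C\sigma$, and $\dim\mathcal C=21+l$.*

The $l$ weights $\rho_e$ are linearly independent, by (1). Let $\pi\in K'$ be general and near $\sigma$. Choose a one-parameter subgroup of $T$ which kills one $\rho_e$ and is positive on the others. By (2), it contracts $\pi$ to $\lambda(\pi)+\epsilon_e(\pi)\sigma_e$. This limit is Poisson, so $[\lambda(\pi),\sigma_e]=0$. Thus the matrix $B'$ of $\lambda(\pi)$ satisfies (1) for all $e\in\Gamma$, with the same weights as $B$.

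By (3), the entries $B'_{ij}$ along the path are determined up to a common factor. Then (1) determines the pairing of $B'$ with a subspace of codimension at most one in $\mathbb C^5/(1,\dots,1)$. As $B'$ is skew, it is proportional to $B$. So $\dim K'\le1+l$, and this is the dimension of the orbit of $\pi$. ∎

It remains to list the paths of length four. Suppose that $01,12,23,34$ are smoothable. Write $\rho_0,\dots,\rho_3$ for their weights, and put $b_k=B_{k,k+1}$.

**Lemma 4.** *Up to a scalar factor in $B$, there are five possibilities, listed below. In each of them $\rho_2$ and $\rho_3$ are obtained by reading $\rho_1$ and $\rho_0$ backwards. The edge $40$ is smoothable only in cases* I *and* II.

| | $\rho_0$ | $\rho_1$ | $(b_0,b_1,b_2,b_3)$ |
|---|---|---|---|
| I | $(-1,-1,1,0,1)$ | $(1,-1,-1,1,0)$ | $(1,1,1,1)$ |
| II | $(-1,-1,0,2,0)$ | $(0,-1,-1,0,2)$ | $(1,1,1,1)$ |
| III | $(-1,-1,0,0,2)$ | $(2,-1,-1,0,0)$ | $(3,1,1,3)$ |
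| IV | $(-1,-1,0,0,2)$ | $(0,-1,-1,1,1)$ | $(1,1,1,1)$ |
| V | $(-1,-1,1,1,0)$ | $(2,-1,-1,0,0)$ | $(3,2,2,3)$ |

For the proof, put $N_{kl}=b_k(\rho_k(l+1)-\rho_k(l))$. This is the matrix of $\omega_0$ in the basis $E_{k+1}-E_k$, so it is skew and non-degenerate. Normalize $N_{12}=1$, and put
$$p=N_{01},\quad q=N_{13},\quad p'=N_{23},\quad q'=N_{02},\quad r=N_{03}.$$
Non-degeneracy means $pp'-qq'+r\ne0$.

Each weight has six possible values. Those of $\rho_1$ and $\rho_2$ show that $(p,q)$ and $(p',q')$ belong to
$$\{(3,0),\ (\tfrac12,0),\ (1,-\tfrac12),\ (\tfrac13,-\tfrac23),\ (2,1),\ (1,2)\}.$$
Those of $\rho_0$ and $\rho_3$ show that $(q'/p,\,r/p)$ and $(q/p',\,r/p')$ belong to
$$\{(0,2),\ (0,-\tfrac12),\ (-\tfrac12,\tfrac12),\ (-\tfrac23,0),\ (1,0),\ (2,-2)\}.$$

If $q=q'=0$, then $p=p'$, and $(p,r)$ is one of $(3,6)$, $(\frac12,1)$, $(3,-\frac32)$, $(\frac12,-\frac14)$. The first three are III, IV and V, and the last is degenerate.

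Otherwise we may assume $q'\ne0$, by reversing the path. The condition on $(q'/p,r/p)$ leaves the following values of $(p',q';p,r)$:
$$(1,-\tfrac12;1,\tfrac12),\quad(\tfrac13,-\tfrac23;1,0),\quad(2,1;1,0),\quad(2,1;\tfrac12,-1),\quad(1,2;2,0),\quad(1,2;1,-2).$$
The second admits no $q$. The others give $q=-\frac12,\,2,\,0,\,1,\,2$ respectively. The first and last are I and II, and the remaining three are degenerate.

Finally, $B_4-B_0=\sum b_k\rho_k$. In cases III, IV and V this is $(5,-4,-2,-4,5)$, $(2,-1,-2,-1,2)$ and $(1,-2,2,-2,1)$, so $40$ is not smoothable. In cases I and II the matrix $B$ is circulant, so $40$ is smoothable. ∎

## 4. The leaves and periods of the degeneracy divisor

We now prove Theorem 1. A component of $\mathcal P$ which contains infinitely many $\pi_a$ contains $\mathcal F$. There are finitely many components, and they are defined over $\overline{\mathbb Q}$. So it is enough to show that no toric component $\mathcal C=\overline{G\cdot K'}$ contains $\mathcal F$. Suppose that one does, and fix $a\ne1,4,-2$.

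The Pfaffian of $\pi_a$ has an irreducible factor of degree 4. Hence the Pfaffian of a general point of $\mathcal C$ has one of degree at least 4. By Lemma 2, the graph $\Gamma$ has a connected component with four or five vertices.

If it has four, it is a path of length 3. Then $\dim\mathcal C=24$ by Lemma 3, so $\mathcal C=\mathcal F$. This contradicts Proposition 3, because the stabilizer of $\sigma$ is $\mathfrak t$. So $\Gamma$ is connected, and we are in one of the cases of Lemma 4.

*Cases* I *and* II. The smoothable edges form a pentagon with dihedral symmetry. By [**MPS**, Theorems 1.2 and 1.4, Figure 2], all five can be smoothed independently, and the resulting components have as general points the Feigin–Odesskii structures $q_{5,1}$ and $q_{5,2}$. So $\mathcal C$ is one of these two.

The structure $q_{5,k}$ lives on $\mathbb P\,\mathrm{Ext}^1(\mathcal V,\mathcal O)$, where $\mathcal V$ is a stable bundle of rank $k$ and degree 5 on an elliptic curve. The middle term $\mathcal E$ of the extension has constant isomorphism class along each leaf, and it is stable exactly off $D$ [**FO**], [**GM**].

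Along a leaf in $D$, the bundle $\mathcal E$ therefore receives a non-zero map from a fixed line bundle $L$, of degree 3 if $k=1$ and of degree 2 if $k=2$. This says that the connecting map
$$\mathrm{Hom}(L,\mathcal V)\to\mathrm{Ext}^1(L,\mathcal O)$$
is not injective. The connecting map is a matrix of linear forms, of size $3\times2$ or $2\times1$, and it is injective off $D$. So the leaf lies on a quadric or a hyperplane. Thus (Q) holds, contrary to Lemma 1 and Proposition 2.

*Cases* III *and* IV. The entries $\rho_k(2)$ are $0,-1,-1,0$. Let $\pi\in K'$ be general and near $\sigma$. By (2) we have $\pi=\pi'+\pi''$, where $\pi'$ and $\pi''$ have weights $0$ and $-1$ under the scaling of $x_2$. The term $\pi'$ is a limit of $T$-translates of $\pi$, so it lies in $K'$. Its graph has the edges $01$ and $34$. By Lemma 2 its Pfaffian is $x_2Q_1Q_2$, where $Q_1,Q_2$ are irreducible quadrics independent of $x_2$.

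The vector field $E_2$ preserves $\pi'$. By Proposition 1 it has a hamiltonian
$$c_1\log(Q_1/Q_2)+c_2\log(x_2^2/Q_1).$$
It kills its own hamiltonian, so $c_2=0$ and $c_1\neq0$. Therefore $Q_1/Q_2$ commutes, for $\pi'$, with all rational functions independent of $x_2$. The same is true for $\pi$, since $\pi''$ is divisible by $\partial_2$.

The Pfaffian of $\pi$ is irreducible and of degree one in $x_2$. Hence the functions independent of $x_2$ generate the function field of its divisor $D$, and $Q_1/Q_2$ is a Casimir function on $D$. So $\pi$ has property (Q). Its orbit under $\mathbb C^*\times G$ is dense in $\mathcal C$ by Lemma 3, and we have the same contradiction.

*Case* V. Here

$$B=\begin{pmatrix}0&3&-1&-1&-1\\-3&0&2&2&-1\\1&-2&0&2&-1\\1&-2&-2&0&3\\1&1&1&-3&0\end{pmatrix}.$$

Let $\pi$ be a point of the dense orbit in $K'$ with $\lambda(\pi)=\sigma$, and let $D$ be its divisor.

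**Lemma 5.** *A general plane section of $D$ is an irreducible nodal curve with five or six nodes. At five of them the residues of $\theta$ on the two branches are $\pm1$.*

Irreducibility follows from Lemma 2 and Bertini's theorem. Choose a one-parameter subgroup $g(t)$ of $T$ which multiplies each $\sigma_e$, $e\in\Gamma$, by the same power $t^k$, $k>0$. The Pfaffian of $g(t)\pi$ is proportional to
$$x_0\cdots x_4\Big(1+t^k\sum_{e\in\Gamma}c_e\,x^{\rho_e}\Big)+O(t^{2k}).$$
Here $c_e\ne0$, because $\sigma\wedge E_i\wedge E_j$ is a non-zero multiple of $B_{ij}\,\sigma\wedge\sigma$.

Cut by a fixed general plane. We obtain curves $C_t$ with forms $\theta_t$, which for small $t\ne0$ are isomorphic to general plane sections of $(D,\theta)$. The curve $C_0$ consists of five lines $\ell_i$, and $\theta_0=\sum_jB_{ij}\,d\log x_j$ on $\ell_i$. Near $\ell_i\cap\ell_j$ the family has the form $XY=\Delta_{ij}(t)$. The expansion above shows that $\Delta_{ij}$ has order $k$ when $ij\in\Gamma$, so these four nodes are smoothed.

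For real $t>0$, the period of $\theta_t$ over a continuous family of cycles in the smooth part of $C_t$ is constant. Indeed $g(t)^{-1}$ carries it to a continuous family of cycles in the smooth part of $D$, where $\theta$ is closed. In particular, the residues at a node which persists are exactly $\pm B_{ij}$.

If $\Delta_{ij}\not\equiv0$, the integral of $\theta_t$ across the neck from $\ell_i$ to $\ell_j$ is asymptotic to
$$B_{ij}\,\mathrm{ord}(\Delta_{ij})\,\log t .$$
Let $ij$ be one of $02,03,04,14,24$, and suppose that this node is smoothed. Take a cycle which runs through $\ell_i,\ell_{i+1},\dots,\ell_j$ and returns directly to $\ell_i$. All the coefficients $B_{i,i+1},\dots,B_{j-1,j},B_{ji}$ are positive. So its period is unbounded as $t\to0$, which is impossible. These five nodes therefore persist, with residues $\pm1$. The only other possible node is $13$. ∎

Since $\pi_a\in\mathcal C$, it is the limit of a sequence in the orbit of $\pi$ under $\mathbb C^*\times G$. Cut by a plane which is general for $\pi_a$ and for every term. We obtain curves $C_m$ with forms $\theta_m$, converging to the curve $C_\infty$ and the form $\theta_\infty$ of Proposition 2. Each $C_m$ is irreducible with $\delta=5$ or $6$ nodes. At five of them the residues are $\pm\kappa_m$, for some $\kappa_m\in\mathbb C^*$.

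Take a small bidisc around the singular point of $C_\infty$, in the coordinates $(s,h)$. For large $m$ it contains all the nodes of $C_m$, and in it $C_m$ is a three-sheeted cover of the $s$-disc, trivial over the boundary circle. The three branches of $C_\infty$ meet pairwise with multiplicity 2, so the discriminant has 12 zeros. The normalized cover thus has total ramification $12-2\delta\le2$.

A connected triple cover of a disc which is trivial over the boundary has total ramification at least 4, by the Riemann–Hurwitz formula. So one sheet splits off as the graph of a holomorphic function of $s$. It is not the sheet whose boundary is close to the line $h=0$. Otherwise, together with the part of $C_m$ near that line outside the bidisc, it would form a proper component of $C_m$. In particular $\delta=5$, since for $\delta=6$ all three sheets would split off.

After passing to a subsequence, our graphs converge to one branch of the quartic. Each meets the other two sheets with total multiplicity $2+2$, hence at four nodes, whose coordinates $s_1,\dots,s_4$ tend to $0$. These are the only poles of $\theta_m$ on the graph, and they are simple. Integrating $s^j\theta_m$ over the boundary circle gives
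$$\kappa_m\,p_j\longrightarrow\mathrm{Res}_{s=0}\,(s^j\theta_\infty),\qquad\text{where } p_j=\sum_{i=1}^4\pm s_i^{\,j}.\tag{4}$$

For $j=3$ the limit is non-zero, by Proposition 2. Hence $\kappa_m\to\infty$. Taking $j=0$, we see that for large $m$ the signs add up to zero. So we may write $p_j=s_1^j+s_2^j-s_3^j-s_4^j$. With $v=s_1+s_2$ and $v'=s_3+s_4$, we have the identity
$$p_3=\tfrac32\,v\,p_2+\tfrac12\left(3s_3^2+3s_4^2-v^2-vv'-v'^2\right)p_1 .$$
By (4), $\kappa_mp_1$ and $\kappa_mp_2$ are bounded, while their coefficients tend to $0$. So $\kappa_mp_3\to0$. This contradiction excludes case V and proves Theorem 1. ∎

**Corollary.** *The variety of Poisson structures on $\mathbb P^4$ has an irreducible component whose general point is log symplectic and which is not among the 40 components of* [**MPS**].

## 5. Projective spaces of higher dimension

The outer vector field $\xi$ can be used to couple $\pi_a$ to a toric structure, and this propagates the example.

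**Theorem 2.** *For every even $n\ge4$ there is a log symplectic structure on $\mathbb P^n$ which lies on no toric component.*

Let $n=4+m$ with $m\ge2$, and fix $a$ as in Theorem 1. Let $w_1,\dots,w_m$ be coordinates on $\mathbb C^m$, let $S$ be the torus which scales them, and put $R_i=w_i\partial/\partial w_i$. On $\mathbb C^4\times\mathbb C^m$ consider
$$\Pi=t\,\pi_a+\nu\,\xi\wedge R_1+\sum_{i<j}\mu_{ij}\,R_i\wedge R_j ,$$
where $\mu$ is a skew matrix. These bivector fields form a linear space of $S$-invariant Poisson structures on $\mathbb P^n$. For general parameters the Pfaffian is a non-zero multiple of $hf\,w_1\cdots w_m$, with $f$ homogenized, so $\Pi$ is log symplectic.

**Lemma 6.** *For general parameters, $S$ acts trivially on $H^2(\Pi)$.*

The vanishing of $H^2$ in a given weight $\chi\ne0$ of $S$ is an open condition on the parameters, and only finitely many weights occur. So it is enough to check it at one value of the parameters for each $\chi$. We have $\chi_i\ge-1$, with equality for at most two indices.

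Suppose that $\chi_i,\chi_j\ge0$ for some $i\ne j$, and take $t=\nu=0$. Contraction with $d\log(w_i/w_j)$ preserves the holomorphic polyvector fields of weight $\chi$. By Cartan's formula it is a null-homotopy for multiplication by $\pm\sum_k(\mu_{ik}-\mu_{jk})\chi_k$. This number is non-zero for general $\mu$.

This leaves only $m=2$, with some $\chi_i=-1$. If $\chi=(-1,-1)$, take $\Pi=\xi\wedge R_1$. On bivector fields of this weight the differential is exterior multiplication by $\pm\xi$, which is injective.

If $\chi_1=-1$ and $\chi_2\ge0$, take $\Pi=R_1\wedge R_2$ and work in the chart $w_2=1$. A bivector field of weight $\chi$ has the form $\partial_{w_1}\wedge Y$, where $Y$ is a homogeneous vector field with coefficients of degree $2-\chi_2$ in the other five variables. The differential is exterior multiplication by their Euler field $E$, up to sign. So a cocycle has $Y=gE$ with $\deg g\le1$, and it is the coboundary of $\pm g\,\partial_{w_1}$. The remaining case is symmetric. ∎

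Fix a general $\Pi$, with $t=1$. Form an $S$-stable slice at $\Pi$, as in §3. By Lemma 6, $S$ acts trivially on its tangent space, hence on its germ at $\Pi$. So every Poisson structure near $\Pi$ can be made $S$-invariant by an element of $G$ near the identity.

Suppose that $\Pi$ lies on a toric component $\overline{G\cdot K'}$, with base point $\sigma$ and graph $\Gamma$. By (2) and Lemma 2, the algebra $\mathfrak t_\Gamma$ fixes every point of $K'$ and is the stabilizer of a general one. We can therefore write $\Pi=\lim g_l\pi_l$, where $\pi_l\in K'$ has stabilizer $\mathfrak t_\Gamma$ and $g_l\pi_l$ is $S$-invariant.

The torus $g_l^{-1}Sg_l$ has its Lie algebra in $\mathfrak t_\Gamma$, so it is the subtorus of $T$ which scales some $m$ of the coordinates. After passing to a subsequence, these coordinates are independent of $l$. Let $\Lambda\cong\mathbb P^4$ be the subspace where they vanish. It is a Poisson submanifold for every point of $K'$, and $g_l\Lambda=\{w=0\}$. The restrictions to $\Lambda$ form an irreducible family of Poisson structures on $\mathbb P^4$. This family contains $\sigma|_\Lambda$, and $\pi_a$ is a limit of conjugates of its members.

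By Proposition 1 the stabilizer of $\Pi$ has dimension $m+1$, so $\dim\mathfrak t_\Gamma\le m+1$. Hence the weights $\rho_e$, $e\in\Gamma$, span a space of dimension at least 3. They involve only the five coordinates of $\Lambda$. By (1), for $e=ij$ the $\sigma$-hamiltonian vector field of $\log x^{\rho_e}$ is a non-zero multiple of $E_j-E_i$. So $\sigma|_\Lambda$ has rank at least 3, hence rank 4, and it is a toric log symplectic structure. Thus $\pi_a$ lies on a toric component, contrary to Theorem 1. This proves Theorem 2. ∎

We have not determined the exceptional values of $a$ in Theorem 1, nor whether $\mathcal F$ is a whole component of $\mathcal P$. If it is, then a nilpotent outer vector field can survive all deformations of a log symplectic structure on $\mathbb P^4$.
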